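# A short proof of the central limit theorem for the dimension of Fishburn matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hwang, Jin and Schlosser proved that the dimension of a random Fishburn matrix of size $n$ is asymptotically normal. Their proof combines a $q$-series transformation with a two-stage saddle-point analysis. We give a short, self-contained proof, in the same generality, that uses neither. It also determines every cumulant up to an error $O(1/n)$.

## 1. Introduction

A *Fishburn matrix* is an upper-triangular square matrix of nonnegative integers with no zero row and no zero column. Its *size* is the sum of its entries, and its *dimension* is its number of rows. Fix a series
$$\Lambda(x)=1+\lambda_1x+\lambda_2x^2+\cdots,\qquad \lambda_j\ge0,\quad \lambda_1>0,$$
that is analytic at $0$. Give a matrix $(m_{ij})$ the weight $\prod_{i\le j}\lambda_{m_{ij}}$, where $\lambda_0=1$. Let $X_n$ be the dimension of a Fishburn matrix of size $n$ chosen with probability proportional to its weight. For integers $\lambda_j$, this is the uniform distribution on the $\Lambda$-Fishburn matrices of [HJS]. Put
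$$\mu=\frac6{\pi^2},\qquad \sigma^2=\mu^2-\frac\mu2=\frac{3(12-\pi^2)}{\pi^4},\qquad d=\frac{\lambda_2}{\lambda_1^2}-\frac12 .$$

**Theorem 1** (Hwang, Jin and Schlosser [HJS, Theorem 1]). *As $n\to\infty$, the variable $(X_n-\mu n)/(\sigma\sqrt n)$ converges in distribution to the standard normal law.*

### Previous work

Zagier [Z] found the asymptotic number of Fishburn matrices, and Hwang and Jin [HJ] extended his formula to general $\Lambda$. Theorem 1 solved a problem of Bringmann, Li and Rhoades [BLR].

The only proof of Theorem 1 that I know is the one in [HJS]. It rewrites the generating function using an identity of Andrews and Jelínek [AJ]. It then applies the two-stage saddle-point method of [HJ], uniformly in an extra complex parameter.

The paper [HJS] also computes the first four moments. The authors remark that the method of moments might give another proof, but that "the cancellations involved in such a process are very heavy and complex".

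### What is new

We handle these cancellations for all moments at once, and obtain the following stronger statement. Let $\kappa_h$ denote the $h$th cumulant, and define the power series
$$L=L(s)=\sum_{r\ge1}\frac{(1-e^{-s})^r}{r^2}=s-\frac{s^2}4+\frac{s^3}{36}+\cdots .$$

**Theorem 2.** *For each fixed $h\ge1$,*
$$\kappa_h(X_n)=h!\,[s^h]\Big\{-\big(n+\tfrac32\big)\log(1-\mu L)-\frac s2-d\cdot L\Big\}+O(1/n).$$

**Theorem 2 implies Theorem 1.** We have $-\log(1-\mu L)=\mu s+\sigma^2s^2/2+\cdots$. The cases $h=1,2$ therefore give
$$\mathbb EX_n=\mu\big(n+\tfrac32\big)-\frac{\lambda_2}{\lambda_1^2}+O(1/n),\qquad \operatorname{Var}X_n=\sigma^2\big(n+\tfrac32\big)+\frac d2+O(1/n),$$
which is [HJS, Theorem 2]. For $h\ge3$, the $h$th cumulant of $(X_n-\mu n)/(\sigma\sqrt n)$ is $O(n^{1-h/2})$. So all cumulants of this variable, and hence all its moments, tend to those of the standard normal law. The method of moments [Bi, Theorem 30.2] gives convergence in distribution. ∎

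The idea behind Theorem 2 is to mark the dimension by $e^s$ and compute modulo $s^{h+1}$. Up to terms that are easy to control, the marking multiplies the counting series by $e^{L/z}$, where $z=\log\Lambda(x)$. By the binomial theorem, this changes the growth constant $\mu$ into $\mu/(1-\mu L)$. Since $s$ is nilpotent, no estimate has to be uniform in a complex parameter.

Every step is proved below, and the remaining citations only give credit. The only analytic tool is Cauchy's inequality for Taylor coefficients.

## 2. The generating function

Replacing $\Lambda(x)$ by $\Lambda(x/\lambda_1)$ changes neither $d$ nor the law of $X_n$. So assume $\lambda_1=1$. Then
$$\log\Lambda(x)=x\psi(x),\qquad \psi(x)=1+d\cdot x+O(x^2),$$
and $\psi$ is analytic at $0$.

Let $P_n(v)$ be the sum of $(\text{weight})\cdot v^{\text{dimension}}$ over Fishburn matrices of size $n$, with $P_0=1$. Thus $\mathbb Ev^{X_n}=P_n(v)/P_n(1)$. The generating function of the $P_n$ is known [J]. We recall its derivation by inclusion–exclusion (compare [C, §4]).

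Write $q=\Lambda(x)$, and let $I\subseteq\{1,\dots,m\}$. Consider the upper-triangular $m\times m$ matrices that have no zero column and whose rows outside $I$ are zero. Their generating function is
$$\prod_{i=1}^m\big(q^{|I\cap\{1,\dots,i\}|}-1\big).$$
Summing over $I$ with sign $(-1)^{m-|I|}$ counts the Fishburn matrices of dimension $m$.

For $m\ge1$, only sets $I=\{1=i_1<\dots<i_k\}$ contribute. Put $i_{k+1}=m+1$ and $g_j=i_{j+1}-i_j$. The signed term, multiplied by $v^m$, is $\prod_{j=1}^k(-1)^{g_j-1}\big(v(q^j-1)\big)^{g_j}$. Summing over $k$ and over all $g_j\ge1$ gives
$$\sum_{n\ge0}P_n(v)x^n=\sum_{k\ge0}\prod_{j=1}^k\frac{v(q^j-1)}{1+v(q^j-1)} .$$

From now on $p=e^{-z}$. In $\mathbb Q[[z,b]]$ define
$$t_k(b)=\prod_{j=1}^k\frac{1-p^j}{1-bp^j},\qquad F(z,b)=\sum_{k\ge0}t_k(b).$$
The sum is well defined because $z^k$ divides $t_k$. Setting $p=1/q$ and $b=1-1/v$, we obtain
$$\sum_{n\ge0}P_n(e^s)x^n=F\big(x\psi(x),\,1-e^{-s}\big).\tag{1}$$

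## 3. Two telescoping sums

The first sum reduces $F(z,b)$ to $F(z,0)$. We work in $\mathbb Q((z))[[b]]$. Its subring $\mathbb Q(p)[[b]]$ consists of the series in $b$ whose coefficients are rational functions of $p$. This subring contains
$$Q(b)=\exp\sum_{r\ge1}\frac{b^r}{r(e^{rz}-1)}$$
and also $1/Q(b)$.

**Lemma 3.** *We have $F(z,b)=Q(b)F(z,0)+R$ with $R\in\mathbb Q(p)[[b]]$.*

*Proof.* The definition of $t_k$ gives
$$t_k(b)-b\,t_{k+1}(b)=\frac{1-b}{1-bp^{k+1}}\,t_k(b)=\frac{1-b}{1-bp}\,t_k(bp).$$
Sum over $k\ge0$ and divide by $1-b$:
$$F(z,b)+\frac b{1-b}=\frac{F(z,bp)}{1-bp}.$$
Also $Q(bp)/Q(b)=\exp\big(-\sum_r(bp)^r/r\big)=1-bp$. Hence $G(b)=F(z,b)/Q(b)$ satisfies
$$G(bp)-G(b)=\frac{b}{(1-b)Q(b)}\in\mathbb Q(p)[[b]].$$
The coefficient of $b^\ell$ on the left is $(p^\ell-1)[b^\ell]G$. So $[b^\ell]G\in\mathbb Q(p)$ for every $\ell\ge1$, while $[b^0]G=F(z,0)$. Multiplying $G$ by $Q$ finishes the proof. ∎

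Functional equations of this kind are classical [F, Chapter 1], and a moment-by-moment form of Lemma 3 appears in [HJS, §2.1]. What matters here is that the multiplier $Q$ is written as an exponential.

The second sum evaluates $F(z,0)$. The result and the recursion (2) below are due to Zagier [Z]. We include a proof in formal power series. Write
$$\gamma_n=\Gamma\big(n+\tfrac32\big),\qquad c=\frac{12\sqrt3}{\pi^{5/2}},\qquad T(z)=e^{-z/24}F(z,0)=\sum_{n\ge0}\tau_nz^n .$$

**Lemma 4.** *We have $\tau_n=c\,\gamma_n\mu^n\big(1+O(2^{-n})\big)$.*

*Proof.* Work in $\mathbb Q[[z,w]]$, with $y=e^{-w}$. Put
$$u_k(y)=y^k\prod_{j=1}^k(1-yp^j),\qquad S(y)=(1-y)\sum_{k\ge0}u_k(y).$$
The sum is well defined because $u_k$ has no terms of total degree less than $k$. We have
$$u_k-u_{k+1}=(1-y)u_k+p^{k+1}y^2u_k .$$
The last term equals $py^2$ for $k=0$, and $p^2y^3(1-py)\,u_{k-1}(py)$ for $k\ge1$. Summing over $k$ gives
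$$S(y)+p^2y^3S(py)=1-py^2.\tag{2}$$
In terms of $U(w)=e^{-z/24-w/2}S(e^{-w})$, this reads
$$U(w)+e^{-3w-3z/2}\,U(w+z)=e^{-w/2-z/24}-e^{-5w/2-25z/24}.\tag{3}$$

The operator $H=\exp(-\frac z6\partial_w^2)$ is invertible on $\mathbb Q[[z,w]]$, and $He^{aw}=e^{aw-a^2z/6}$. Put $V=H^{-1}U$. By Taylor's formula,
$$H(e^{-3w}V)=e^{-3w}\exp\!\big(-\tfrac z6(\partial_w-3)^2\big)V=e^{-3w-3z/2}\,U(w+z).$$
Applying $H^{-1}$ to (3) therefore gives $(1+e^{-3w})V=e^{-w/2}-e^{-5w/2}$. That is,
$$V=\frac{\sinh w}{\cosh(3w/2)} .$$
Since $\sum_ku_k(1)=F(z,0)$, we have $T=[w^1]U=[w^1]HV$. Hence
$$\tau_n=\frac{(-1)^nV^{(2n+1)}(0)}{6^n\,n!}=\frac{(2n+1)!}{6^n\,n!}\,[w^{2n+1}]\frac{\sin w}{\cos(3w/2)} .$$

In $|w|\le3$, the only poles of $\sin w/\cos(3w/2)$ are simple poles at $\pm\pi/3$, both with residue $-1/\sqrt3$. Subtract them and apply Cauchy's inequality. This shows that the last coefficient is $\frac2{\sqrt3}(3/\pi)^{2n+2}+O(9^{-n})$. The lemma follows because $(2n+1)!/n!=\frac2{\sqrt\pi}4^n\gamma_n$. ∎

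## 4. Changing the variable

Fix $h\ge1$ and let $\mathcal A=\mathbb C[s]/(s^{h+1})$. The norm of an element of $\mathcal A$ is the sum of the absolute values of its $h+1$ coefficients. This norm is submultiplicative. All $O$-terms in $\mathcal A$ refer to it, and their constants may depend on $h$ and $\Lambda$. A power series over $\mathcal A$ is called *analytic* if its $h+1$ components converge near $0$.

The next lemma lets us substitute $z=x\psi(x)$. Scalar results of this type are standard for factorially divergent series [Bo], and the same substitution is used in [Z, HJ, HJS].

**Lemma 5.** *Let $\rho\in\mathcal A$ be invertible and let $D\in\mathcal A[[x]]$ be analytic. Suppose that $f(z)=\sum_{m\ge0}f_mz^m$ has $f_m=\gamma_m\rho^{-m}\big(1+O(\frac1{m+1})\big)$. Then*
$$[x^n]\,D(x)f(x\psi(x))=\gamma_n\rho^{-n}\big(D(0)e^{d\rho}+O(1/n)\big).$$

*Proof.* The left side equals $\gamma_n\rho^{-n}\sum_{j=0}^n\rho^j\alpha_j\beta_j$, where
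$$\alpha_j=\frac{n^j\rho^{\,n-j}f_{n-j}}{\gamma_n},\qquad \beta_j=[\xi^j]\,D(\xi/n)\,\psi(\xi/n)^{n-j}.$$
The estimates below hold for large $n$, uniformly in $0\le j\le n$.

The number
$$\frac{n^j\gamma_{n-j}}{\gamma_n}=\prod_{i=0}^{j-1}\frac n{n+\frac12-i}$$
is $1+O(j^2/n)$ for $j\le\sqrt n$. It is always at most $\prod_{i=0}^{j-1}\frac j{j-i}=j^j/j!\le e^j$. So it is $1+O(j^2e^j/n)$ for all $j$. Since $\frac1{n-j+1}\le\frac{j+1}n$, we get
$$\alpha_j=1+O(3^j/n).$$

Let $K=4\|\rho\|$. On $|\xi|\le K$ we have $\log\psi(\xi/n)=d\cdot\xi/n+O(n^{-2})$, and so
$$D(\xi/n)\,\psi(\xi/n)^{n-j}=D(0)e^{d\cdot\xi}+O\big((j+1)/n\big).$$
Cauchy's inequality gives
$$\beta_j=D(0)\,d^j/j!+O\big((j+1)K^{-j}/n\big).$$

Combining the two estimates,
$$\rho^j\alpha_j\beta_j=D(0)\frac{(d\rho)^j}{j!}+\frac1n\,O\!\left(\frac{(3|d|\,\|\rho\|)^j}{j!}+(j+1)\Big(\frac34\Big)^j\right).$$
The errors sum to $O(1/n)$, and so do the terms $j>n$ of the exponential series. ∎

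## 5. Proof of Theorem 2

Take $b=1-e^{-s}\in\mathcal A$. Then $b^{h+1}=L^{h+1}=0$, so every series in $b$ or $L$ becomes a finite sum. Substituting $\frac1{e^{rz}-1}=\frac1{rz}-\frac12+O(z)$ into the definition of $Q$ gives
$$e^{z/24}Q(b)=e^{L/z}B(z),$$
where $B$ is analytic and
$$B(0)=\exp\Big(-\frac12\sum_{r\ge1}\frac{b^r}r\Big)=e^{-s/2}.$$
Lemma 3 now reads
$$F(z,b)=B(z)\,e^{L/z}\,T(z)+R .$$
Here $e^{L/z}$ is a polynomial in $1/z$. The components of $R$ are rational functions of $e^{-z}$, so they are meromorphic at $0$.

Let $f(z)=\sum_{m\ge0}f_mz^m$ be $e^{L/z}T(z)$ with its finitely many negative powers of $z$ removed. Then $F-Bf$ is meromorphic at $0$. It has no negative powers, because $F$ and $Bf$ have none. So it is analytic, and it stays analytic after the substitution $z=x\psi(x)$. By (1), there is a constant $C$ such that
$$P_n(e^s)=[x^n]\,B(x\psi(x))\,f(x\psi(x))+O(C^n).\tag{4}$$

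By Lemma 4,
$$f_m=\sum_{j=0}^h\tau_{m+j}\frac{L^j}{j!}=c\,\gamma_m\mu^m\left(\sum_{j=0}^h\frac{\gamma_{m+j}}{\gamma_m}\frac{(\mu L)^j}{j!}+O\big((m+1)^h2^{-m}\big)\right).$$
By the binomial theorem, the inner sum is exactly $(1-\mu L)^{-m-3/2}$. Its inverse is also a terminating binomial series, and has norm $O((m+1)^h)$. With $\rho=\mu^{-1}-L$, we therefore have
$$f_m=c\,(1-\mu L)^{-3/2}\,\gamma_m\rho^{-m}\Big(1+O\big((m+1)^{2h}2^{-m}\big)\Big).$$

Apply Lemma 5 to $c^{-1}(1-\mu L)^{3/2}f$, with $D(x)=B(x\psi(x))$. The term $O(C^n)$ in (4) is absorbed in the error, because $(C\|\rho\|)^n/\gamma_n=O(1/n)$. We obtain, in $\mathcal A$,
$$P_n(e^s)=c\,e^{d/\mu}\gamma_n\mu^n\;(1-\mu L)^{-n-3/2}\,e^{-s/2-d\cdot L}\,\big(1+O(1/n)\big).\tag{5}$$

The constant term of (5) is $P_n(1)=c\,e^{d/\mu}\gamma_n\mu^n(1+O(1/n))$, which is the counting formula of [Z, HJ]. Dividing (5) by it gives
$$\mathbb Ee^{sX_n}=(1-\mu L)^{-n-3/2}\,e^{-s/2-d\cdot L}\,(1+\varepsilon_n),$$
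where $\varepsilon_n\in s\mathcal A$ and $\|\varepsilon_n\|=O(1/n)$.

All three factors lie in $1+s\mathcal A$, where the formal logarithm turns products into sums. Also $\log(1+\varepsilon_n)=O(1/n)$. Hence, in $\mathcal A$,
$$\log\mathbb Ee^{sX_n}=-\big(n+\tfrac32\big)\log(1-\mu L)-\frac s2-d\cdot L+O(1/n).$$
By definition, the coefficient of $s^h$ on the left is $\kappa_h(X_n)/h!$. This proves Theorem 2, and with it Theorem 1. ∎
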